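# Stable Atomic Comagnetometer in an Arbitrary Field Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two gases in one cell do not measure the same magnetic field. They relax differently at the walls and dephase differently as they diffuse, so a drifting inhomogeneity appears as a false comagnetometer signal. Operation in the parity-time ($PT$) broken phase rejects one calibrated pattern of such drift. Here we show theoretically that all patterns can be rejected together. A radio-frequency gradient makes the gyromagnetic ratio depend on position. When each isotope is dressed with the squared diffusion mode of the other, the two sample the field with exactly the same weight. For the Torrey equation with fast resonant dressing, we prove a nonperturbative bound on the remaining error. The bound is cubic in the inhomogeneity, linear in the mismatch of wall relaxation, and independent of the shape of the field. Combining $n$ runs makes the error exponentially small in $n$. For typical xenon cells, the added linewidth is over a hundred times smaller than that needed to reach the $PT$ transition.

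---

*Introduction.*—A comagnetometer separates a rotation, or a new spin coupling, from the magnetic field by comparing two spin species [1,2]. Its long-term stability rests on both species reporting the same field. In $^{129}$Xe–$^{131}$Xe devices they do not [3], and the discrepancy has been traced to the nonuniform field of the polarized alkali vapor [4]. That field changes shape with laser power, detuning, beam position and temperature. Pulsed control of the alkali spins suppresses this source [5,6], but not inhomogeneities of other origin.

The error is well understood from the Torrey equation [7]. Sheng, Kabcenell and Romalis [8] found a shift cubic in the inhomogeneity. They noted that it is suppressed when the two species have the same ratio of gyromagnetic ratio to diffusion constant. Zhang, Hu, Xiao and Zhao [9] treated arbitrary profiles through third order and identified a linear shift proportional to the difference in wall relaxation.

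Zhang, Hu and Zhao [10] compensated the drift by using the branching of the Torrey spectrum [11]. A strong static gradient splits the $^{129}$Xe line, and the splitting monitors one further parameter after calibration. A field profile, however, has infinitely many degrees of freedom.

Here we make the two isotopes average the field in the same way, so that the profile need not be monitored. The tool is spin dressing [12], in the rotating-frame form used in multiple-pulse NMR [13]. Dressing has been proposed for equalizing two gyromagnetic ratios [14]. Nonuniform dressing has been analyzed as a source of relaxation [15] and used to undo gradient broadening [16]. To our knowledge, it has not been used to match the spatial response of two diffusing species. All results are analytical and are derived in the Supplemental Material (SM).

*Sampling Weights of Diffusive Spins.*—In a frame rotating at $\omega_\alpha$, the transverse polarization of isotope $\alpha$ obeys

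$$
\partial_tK_+=D_\alpha\nabla^2K_+-(\Gamma_\alpha+i\delta_\alpha)K_+,\qquad \delta_\alpha=\gamma_\alpha B(\mathbf r)+\Omega-\omega_\alpha, \tag{1}
$$

with $\hat{\mathbf n}\cdot\nabla K_++(\lambda_\alpha/L)K_+=0$ on the walls. Here $D_\alpha$ is the diffusion constant, $\Gamma_\alpha$ the bulk relaxation rate, $\lambda_\alpha$ the wall parameter, $L$ the cell size and $\Omega$ the rotation rate. The field $B$ is any bounded function. We write $b$ for its peak-to-peak variation over the cell.

We call $\omega_\alpha$ *locked* when the slowest mode $M(\mathbf r)e^{-st}$ has real $s$. Without dressing, this is the usual precession frequency. Define $B_\alpha$ by $\omega_\alpha=\gamma_\alpha B_\alpha+\Omega$ at lock. The comagnetometer output is

$$
\hat\Omega=\frac{\gamma_{129}\omega_{131}-\gamma_{131}\omega_{129}}{\gamma_{129}-\gamma_{131}}=\Omega-\bar\gamma\,b_{\rm A},\qquad b_{\rm A}=B_{129}-B_{131}, \tag{2}
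$$

where $\bar\gamma=\gamma_{129}\gamma_{131}/(\gamma_{129}-\gamma_{131})\approx2\pi\times2.7~\mu{\rm Hz/pT}$.

To first order in $b$, $B_\alpha$ is the average of $B$ with weight $\rho_\alpha=\phi_\alpha^2$, where $\phi_\alpha$ is the slowest mode in a uniform field. In a cube of side $L$ with uniform relaxation, $\rho_\alpha$ is proportional to

$$
\hat\rho_\alpha=\cos^2(\kappa_\alpha x)\cos^2(\kappa_\alpha y)\cos^2(\kappa_\alpha z),\qquad \kappa_\alpha L\tan(\kappa_\alpha L/2)=\lambda_\alpha. \tag{3}
$$

The wall relaxation rate is $3D_\alpha\kappa_\alpha^2$. For $\lambda_\alpha\ll1$, Eq. (3) gives the linear error of Ref. [9],

$$
b_{\rm A}\simeq\frac{2\Delta\lambda}{L^3}\int\Big(\frac{r^2}{L^2}-\frac14\Big)B\,d^3r,\qquad \Delta\lambda=\lambda_{131}-\lambda_{129}. \tag{4}
$$

Its maximum over profiles is $(\pi/30)|\Delta\lambda|b$.

The $PT$ splitting does little for this worst case. It is exactly blind to a drift that depends only on $x$ and $y$. Whatever its calibration, the three-frequency scheme of Ref. [10] therefore has a worst-case linear error of at least $(\pi/36)|\Delta\lambda|b$, which is five sixths of the uncorrected value (Section I B of SM).

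*Dressing by Radio-Frequency Gradients.*—A resonant radio-frequency (rf) field with a uniform part and a linear gradient rotates one isotope about a transverse axis through the angle

$$
\theta(\mathbf r,t)=\theta_0(t)+\mathbf k(t)\cdot\mathbf r. \tag{5}
$$

We take a waveform that starts and ends at $\theta=0$. It is played about the axes $\hat{\mathbf x},\hat{\mathbf y},-\hat{\mathbf x},-\hat{\mathbf y}$ in turn, forming a cycle of period $\tau$. For fast cycling, Eq. (1) is replaced by

$$
\partial_tK_+=D_\alpha\nabla^2K_+-\big[\Gamma_\alpha+\Gamma_{{\rm d},\alpha}+if_\alpha(\mathbf r)\,\delta_\alpha\big]K_+, \tag{6}
$$

$$
f_\alpha=\overline{\cos\theta},\qquad \Gamma_{{\rm d},\alpha}=\tfrac12D_\alpha\overline{|\mathbf k|^2}, \tag{7}
$$

where the bar denotes a cycle average. The locked frequency of the driven system converges to that of Eq. (6) with an error $O(\sqrt\tau)$ (Section II of SM).

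The added relaxation $\Gamma_{\rm d}$ is uniform, so it leaves $\phi_\alpha$ unchanged. The factor $f_\alpha$ multiplies only the detuning, so a uniform field gives $B_\alpha=B$ for every $f_\alpha>0$. In a nonuniform field,

$$
B_\alpha=\frac{\int f_\alpha\rho_\alpha B\,d^3r}{\int f_\alpha\rho_\alpha\,d^3r}+O(b^3). \tag{8}
$$

The sampling weight is now under experimental control.

*Stable Comagnetometer with Mutual Dressing.*—We choose positive dressing factors that satisfy

$$
\frac{|\gamma_{129}|}{D_{129}}f_{129}\,\rho_{129}=\frac{|\gamma_{131}|}{D_{131}}f_{131}\,\rho_{131}\equiv p(\mathbf r). \tag{9}
$$

Here the modes are normalized so that $\ln(\rho_{129}/\rho_{131})$ ranges over a symmetric interval $[-\epsilon,\epsilon]$. For weak wall relaxation in a cube, $\epsilon\simeq\frac34|\Delta\lambda|$. Equality of the shapes in Eq. (9) removes the linear error for every profile. Equality of the magnitudes removes the leading cubic error.

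In a cube, Eq. (9) is solved by dressing each isotope with the mode of the other:

$$
f_{131}=\hat\rho_{129},\qquad f_{129}=\eta_0\,\hat\rho_{131},\qquad \eta_0=e^{\epsilon}\,\frac{|\gamma_{131}|D_{129}}{|\gamma_{129}|D_{131}}\approx0.30. \tag{10}
$$

Since $\cos^2\kappa x=\frac12+\frac12\cos2\kappa x$, a finite list of linear gradients realizes Eq. (10) exactly. The added rates are

$$
\Gamma_{{\rm d},131}=3D_{131}\kappa_{129}^2,\qquad \Gamma_{{\rm d},129}=3\eta_0D_{129}\kappa_{131}^2. \tag{11}
$$

For equal diffusion constants, neither exceeds the wall relaxation rate of the partner isotope. The method also applies to any smooth cell with known, smooth, nonuniform $\Gamma_\alpha$ and $\lambda_\alpha$. There, linear gradients meet Eq. (9) to any accuracy while $\Gamma_{\rm d}$ stays bounded (Section II C of SM).

To state the error beyond perturbation theory, let $D_\alpha g_\alpha$ be the gap between the two lowest decay rates in a uniform field, and define

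$$
a=\max_{\alpha,\mathbf r}\frac{|\gamma_\alpha|f_\alpha}{D_\alpha},\qquad g=e^{-\epsilon}\min_\alpha g_\alpha,\qquad \beta=\frac{ab}{g},\qquad \mu=\frac{\int p}{a\max_\alpha\int\rho_\alpha}. \tag{12}
$$

Thus $\beta$ is the dephasing rate in units of the diffusion gap, and $\mu\le1$. For Eq. (10) with weak wall relaxation, $\beta\simeq|\gamma_{131}|bL^2/(\pi^2D_{131})$ and $\mu\simeq1$.

Our main result is the following. *Under Eqs. (6) and (9), for every field profile with $\beta\le\sqrt\mu/2$, each isotope has a unique locked frequency, and*

$$
\boxed{\;|b_{\rm A}|\le\frac{3\epsilon}{2\mu}\,\beta^2\,b\;} \tag{13}
$$

The proof is in Section III of SM. The bound includes all orders in the field and requires neither smoothness nor knowledge of $B$. It limits the bias itself, and hence the drift caused by any number of parameters acting through $B$. Without dressing, the relative error $b_{\rm A}/b$ is a sum of two small terms, of orders $\epsilon$ and $\beta^2$. With dressing, it is of the order of their product.

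Table I evaluates these formulas. At $b=10$ nT, the bound on the whole error is 16 times below the worst-case linear error left by the $PT$ scheme. At $b=1$ nT the factor is 1600. Equation (13) applies up to $b\approx70$ nT.

**Table I.** Worst-case $|b_{\rm A}|$ due to an unknown field of peak-to-peak size $b$. We use $L=0.8$ cm and $D=0.211~{\rm cm^2/s}$ [10], with $\lambda_{129}=0.0053$ and $\lambda_{131}=0.013$ as measured in a cell of that size [9]. Then $\epsilon\approx0.0058$, $\mu\approx0.99$ and $\beta\approx b/(146~{\rm nT})$.

| Scheme | $b=1$ nT | $b=10$ nT | Added decay rate |
|---|---|---|---|
| Two frequencies, linear term | 0.81 pT | 8.1 pT | 0 |
| $PT$-broken phase [10], linear term | $\ge0.67$ pT | $\ge6.7$ pT | $1.7~{\rm s^{-1}}$ at the transition |
| Mutual dressing, all orders | $\le0.00042$ pT | $\le0.42$ pT | $\le0.011~{\rm s^{-1}}$ |

The remainder can be removed by extrapolation, in the manner of zero-noise extrapolation [17]. Perform $n$ runs, with both $f_\alpha$ multiplied by $\eta_j=\cos\vartheta_j$ in run $j$, where $\vartheta_j=(2j-1)\pi/(4n)$. If $R\equiv\sqrt\mu/(8\beta)>1$, the outputs $\hat\Omega_j$ satisfy

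$$
\Big|\sum_{j=1}^n\frac{(-1)^{n-j}\tan\vartheta_j}{n}\,\hat\Omega_j-\Omega\Big|\le\frac{\bar\gamma\,b}{T_{2n}(R)}, \tag{14}
$$

where $T_{2n}$ is a Chebyshev polynomial. The right side decreases exponentially with $n$, while statistical noise grows by at most a factor $2n$. The rotation rate and the shape of $B$ must be the same in the $n$ runs, but the uniform part of $B$ may change. The condition $R>1$ can always be met by first scaling down both $f_\alpha$, at a proportional cost in sensitivity.

*Discussion and Outlook.*—We have extended drift rejection from one calibrated pattern to every field profile, and from linear response to a nonperturbative bound. The long coherence time of the $PT$-symmetric phase is retained. The main statistical cost is that the $^{129}$Xe phase accumulates more slowly by the factor $\eta_0$. That isotope has the smaller weight in Eq. (2).

The sequence depends on the relaxation parameters. If it is designed for a mismatch $\Delta\lambda'$, Eq. (4) returns with $\Delta\lambda$ replaced by $\Delta\lambda-\Delta\lambda'$. To this order, nulling the response to one weak test profile with a nonzero integral in Eq. (4) nulls it for all profiles. Changes of the walls themselves have to be tracked in this way.

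These results concern the model and have not been tested experimentally. We assume that relaxation is the same for all spin components, and we omit the $^{131}$Xe quadrupole structure, static transverse fields and thermal diffusion. We also use the rotating-wave approximation. Off-resonant rf shifts decrease as the inverse of the bias field at fixed waveform, and an experiment would have to control them separately.

The required drive rate can be judged from the simplest variant, in which only $^{129}$Xe is dressed, weakly and sinusoidally at frequency $\nu_{\rm m}$. This variant leaves the cubic error in place. It reduces the worst-case linear error to a fraction of about $39D/(\nu_{\rm m}L^2)$ (Section IV of SM). For the cell of Table I, this is 1% at $\nu_{\rm m}/2\pi=200$ Hz, which calls for a bias field well above the $22~\mu$T of Ref. [10]. It would be a natural first test.

---

# Supplemental Material

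## I. Theoretical Model

### A. Torrey Equation with an rf Field

We drop the isotope label where possible. In the rotating-wave approximation, with each rf field acting only on its resonant isotope,

$$
\partial_t\mathbf K=D\nabla^2\mathbf K-\Gamma\mathbf K-\delta\,\hat{\mathbf z}\times\mathbf K+(\partial_t\theta)\,\mathbf e\times\mathbf K,\qquad \big(\hat{\mathbf n}\cdot\nabla+\lambda/L\big)\mathbf K\big|_{\rm wall}=0. \tag{S1}
$$

Here $\mathbf e$ is the rf axis. A pumping source does not affect the eigenvalues and is omitted.

The cell is either a cube with constant $\Gamma,\lambda\ge0$, or a smooth, bounded, connected domain with smooth $\Gamma,\lambda\ge0$. In both cases $\phi$ is smooth and strictly positive up to the walls.

The rf fields are compatible with Maxwell's equations. The source-free fields $(x,y,-2z)$, $(x,-y,0)$ and $(z,0,x)$ have $B_x+iB_y=x+iy$, $x-iy$ and $z$, respectively. With adjustable amplitudes and phases, their co-rotating parts span all linear functions of $\mathbf r$.

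### B. Worst-Case Error without Dressing

Set $L=1$. For small $\lambda$, Eq. (3) gives $\kappa^2\simeq2\lambda$, and the normalized weight is $1-2\lambda(r^2-\frac14)$. This yields Eq. (4).

If $W$ has zero mean, the maximum of $\int WB$ over profiles with variation $b$ is $b\int\max(-W,0)$. For $W=r^2-\frac14$, the integral runs over the inscribed ball and equals $\pi/60$. The worst case is therefore $(\pi/30)|\Delta\lambda|b$.

Now add a drift $B_\perp(x,y)$ to any operating field $B(z)$. Equation (1) separates, and each eigenvalue is the sum of a $z$ part and an $(x,y)$ part. The two $PT$-split modes share the same $(x,y)$ part, so their splitting does not change.

The estimator of Ref. [10] then infers no change in its monitored parameter and responds exactly as Eq. (2) does. Its linear error is $2\Delta\lambda\int(x^2+y^2-\frac16)B_\perp$. The negative part of $x^2+y^2-\frac16$ integrates to $\pi/72$, which gives $(\pi/36)|\Delta\lambda|b$.

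The decay rate in Table I follows from the eigenvalue $1.304\times4D/L^2$ at the first branch point [10,11].

## II. Dressed Torrey Equation

### A. Cycle Average

Let $J_{\mathbf e}\mathbf u=\mathbf e\times\mathbf u$, and put $\mathbf K=O\mathbf u$ with $O=\exp(\theta J_{\mathbf e})$. Then $\partial_j\mathbf K=O(\partial_j+k_jJ_{\mathbf e})\mathbf u$. The weak form of Eq. (S1) becomes $\int\mathbf w^*\cdot\partial_t\mathbf u+\mathcal A_t(\mathbf u,\mathbf w)=0$, where

$$
\begin{aligned}
\mathcal A_t={}&D\sum_j\int(\partial_j+k_jJ_{\mathbf e})\mathbf w^*\cdot(\partial_j+k_jJ_{\mathbf e})\mathbf u\\
&+\int\mathbf w^*\cdot\big(\Gamma+\delta\,O^{\rm T}J_{\hat{\mathbf z}}O\big)\mathbf u+\frac DL\oint\lambda\,\mathbf w^*\cdot\mathbf u.
\end{aligned} \tag{S2}
$$

We have $O^{\rm T}J_{\hat{\mathbf z}}O=\cos\theta\,J_{\hat{\mathbf z}}-\sin\theta\,J_{\mathbf e\times\hat{\mathbf z}}$. Over the four axes, $J_{\mathbf e}$ and $J_{\mathbf e\times\hat{\mathbf z}}$ average to zero, and $J_{\mathbf e}^{\rm T}J_{\mathbf e}$ averages to ${\rm diag}(\frac12,\frac12,1)$.

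The averaged form $\bar{\mathcal A}$ therefore decouples $u_x+iu_y$ from the other components. On this component it gives Eqs. (6) and (7), which we write as $\partial_tK_+=-A_{\rm d}K_+$. At the end of each cycle, $\mathbf u=\mathbf K$.

### B. Convergence of the Floquet Exponent

Diffusion has arbitrarily fast modes, so the averaging needs justification. Fix bounded waveforms $\theta_0$ and $\mathbf k$ as functions of $t/\tau$, and let $\nu=2\pi/\tau\to\infty$. Set $D=L=1$. Constants $C$ do not depend on $\nu$.

We seek solutions $\mathbf u=e^{-st}\mathbf U$ with $\mathbf U=\sum_n\mathbf U_ne^{in\nu t}$, and use the norm

$$
\|\mathbf U\|_{\mathcal H}^2=\sum_n\Big[\|\nabla\mathbf U_n\|^2+(1+|n|\nu)\|\mathbf U_n\|^2\Big].
$$

A time shift by $\tau/4$ acts on Eq. (S2) as the rotation $\mathcal R$ by $\pi/2$ about $\hat{\mathbf z}$. We may therefore impose $\mathbf U(t+\tau/4)=-i\mathcal R\mathbf U(t)$. This forces $\mathbf U_0\propto(1,-i,0)$, on which $\bar{\mathcal A}$ acts as $A_{\rm d}$.

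The oscillating part $\tilde{\mathbf U}=\mathbf U-\mathbf U_0$ satisfies

$$
\|\tilde{\mathbf U}\|_{L^2({\rm cell})}\le\nu^{-1/2}\|\tilde{\mathbf U}\|_{\mathcal H},\qquad \|\tilde{\mathbf U}\|_{L^2({\rm wall})}\le C\nu^{-1/4}\|\tilde{\mathbf U}\|_{\mathcal H}. \tag{S3}
$$

The norms on the left include a time average. The second estimate follows from the trace inequality $\|u\|_{\rm wall}^2\le C\|u\|\,\|u\|_{H^1}$.

The difference $\mathcal V=\mathcal A_t-\bar{\mathcal A}$ consists of bounded multiplication operators and terms with one spatial derivative. Its blocks, as forms on $\mathcal H$, behave as follows.

1. Between two time-independent functions, $\mathcal V$ vanishes because its time average is zero.
2. Between two oscillating functions, its norm is at most $C\nu^{-1/2}$ by Eq. (S3).
3. Between one function of each kind, integrate by parts to put the derivative on the time-independent function. This creates a wall term, and Eq. (S3) bounds the norm by $C\nu^{-1/4}$.

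For $n\ne0$ and bounded $s$, the quadratic form of $in\nu+\bar{\mathcal A}-s$ has real part at least $\|\nabla\mathbf U_n\|^2-C\|\mathbf U_n\|^2$. Its imaginary part has modulus at least $(|n|\nu-C)\|\mathbf U_n\|^2$. For large $\nu$, the oscillating block thus has a uniformly bounded inverse. By item 2, this remains true when $\mathcal V$ is included.

Eliminating $\tilde{\mathbf U}$ leaves

$$
[A_{\rm d}-s-\Sigma(s)]\mathbf U_0=0,\qquad \|\Sigma(s)\|_{H^1\to(H^1)^*}\le C\nu^{-1/2}, \tag{S4}
$$

with $\Sigma$ analytic in $s$. Near a simple eigenvalue $s_0$ of $A_{\rm d}$,

$$
\|(A_{\rm d}-s)^{-1}\Sigma(s)\|_{H^1\to H^1}\le\frac{C\nu^{-1/2}}{|s-s_0|}.
$$

The operator Rouché theorem [18] states that the number of eigenvalues inside a circle is unchanged when this norm is below one on the circle. Hence exactly one Floquet exponent in this symmetry class lies near $s_0$, at a distance $O(\sqrt\tau)$.

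The estimate is locally uniform in $\omega$. Section III C shows that ${\rm Im}\,s_0$ has a simple zero at lock. The locked frequency therefore also moves by $O(\sqrt\tau)$.

### C. Construction of the Waveform

*Cube.* Set $\theta_0=0$. Let each component of $\mathbf k$ take the values $0,+2\kappa,-2\kappa$ with weights $\frac12,\frac14,\frac14$. Dwell on each of the 27 vectors for a fraction of time equal to the product of its three weights. Then

$$
\overline{\cos\mathbf k\cdot\mathbf r}=\prod_j\cos^2\kappa x_j,\qquad \overline{|\mathbf k|^2}=6\kappa^2. \tag{S5}
$$

Spending a fraction $1-\eta$ of the time at $\theta_0=\pi/2$, $\mathbf k=0$ multiplies both $f$ and $\Gamma_{\rm d}$ by $\eta$. This proves Eqs. (10) and (11), and it supplies the scaled runs of Eq. (14). If $\eta_0>1$, divide both dressing factors by $\eta_0$.

Instantaneous pulses are not required. Steps with opposite $\mathbf k$ contribute $\cos\theta_0\cos(\mathbf k\cdot\mathbf r)$ on average. Ramps of $\mathbf k$ made at $\theta_0=\pi/2$ thus contribute nothing to $f$. Ramps of $\theta_0$ only alter the weights, which the dwell times can correct up to a common factor.

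*Smooth cell.* Extend the partner's weight $\rho$ to a smooth, compactly supported function $\int\tilde\rho(\mathbf k)e^{i\mathbf k\cdot\mathbf r}d^3k$. Then

$$
\frac{\rho(\mathbf r)}{\|\tilde\rho\|_1}=\int\frac{|\tilde\rho(\mathbf k)|}{\|\tilde\rho\|_1}\cos\big[\mathbf k\cdot\mathbf r+\arg\tilde\rho(\mathbf k)\big]\,d^3k. \tag{S6}
$$

This is an average of the form (7). Its $\overline{|\mathbf k|^2}$ is finite because $\tilde\rho$ decays rapidly. Scaling one of the two dressing factors gives Eq. (9).

Truncated Riemann sums of Eq. (S6) give finite sequences for which $f$ converges uniformly and $\Gamma_{\rm d}$ converges. The locked frequencies converge as well, since they are simple zeros.

## III. Nonperturbative Error Bound

### A. A Family Joining the Two Isotopes

Assume $b>0$, since the uniform case is immediate. Write $\omega=\gamma c+\Omega$ and $M=\phi w$. Let $\Gamma_0$ be the undressed decay rate of $\phi$, and put $\sigma=(s-\Gamma_0-\Gamma_{\rm d})/D$. The eigenvalue problem of Eq. (6) becomes

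$$
\int\rho\,\nabla w\cdot\nabla u+i\int p\,(B-c)\,wu=\sigma\int\rho\,wu\qquad\text{for all }u\in H^1. \tag{S7}
$$

For $\gamma<0$ we have taken the complex conjugate, which preserves the lock condition ${\rm Im}\,\sigma=0$. At lock, $c=B_\alpha$.

By Eq. (9), the two isotopes now differ only in $\rho$. We join them by

$$
\rho_t=\rho_{131}e^{t\ell},\qquad \ell=\ln(\rho_{129}/\rho_{131}),\qquad 0\le t\le1,
$$

with $p$ fixed, and follow the locked value $c(t)$. In this section $t$ is an interpolation parameter. The brackets $\langle\cdot\rangle$ and $\|\cdot\|$ denote the mean and the $L^2$ norm for the normalized weight $\rho_t$.

The weight $\rho_t$ is within a factor $e^{\pm\epsilon/2}$ of the weight at the nearer endpoint. By the Rayleigh quotient, the Neumann operator $H=-\rho_t^{-1}\nabla\cdot\rho_t\nabla$ has a gap of at least $g$. Choose the unit of length so that $g=1$. Then

$$
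\|u\|\le\|\nabla u\|\qquad\text{whenever }\langle u\rangle=0. \tag{S8}
$$

Put $m=p/(a\rho_t)$. It is a weighted geometric mean of its endpoint values, so $0<m\le1$. Hölder's inequality gives $\int\rho_t\le\max_\alpha\int\rho_\alpha$, so $\langle m\rangle\ge\mu$. Equation (S7) reads

$$
(H+iv)w=\sigma w,\qquad v=\beta\,m\,(B-c)/b. \tag{S9}
$$

### B. The Eigenmode at Lock

Every eigenmode satisfies ${\rm Im}\,\sigma\,\|w\|^2=\langle v|w|^2\rangle$. A lock is therefore possible only for $\inf B\le c\le\sup B$. For such $c$, the values of $v$ lie in an interval of length $\beta$ that contains zero. Hence

$$
\|v\|_\infty\le\beta,\qquad \|v-\langle v\rangle\|\le\beta/2.
$$

We use a standard fact [19]. A perturbation of norm $r$ keeps the spectrum of a self-adjoint operator within distance $r$ of the original spectrum. A simple eigenvalue isolated by more than $2r$ remains simple and varies analytically.

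After the midpoint of its range is subtracted, $v$ has supremum norm at most $\beta/2\le\frac14$. The slowest eigenvalue is thus simple, with $0\le{\rm Re}\,\sigma\le\frac14$. All others have real part at least $\frac34$. Also, ${\rm Im}\,\sigma\ge0$ at $c=\inf B$ and ${\rm Im}\,\sigma\le0$ at $c=\sup B$, so a lock exists.

Consider any lock point. We have $\langle w\rangle\ne0$, because otherwise Eq. (S8) would give $\sigma\ge1$. Normalize $w=1+\chi$, where $\chi=X+iY$ has zero mean and $X,Y$ are real. Testing Eq. (S9) with $1$, $\chi^*$ and $X$, and taking real parts, gives

$$
\sigma=-\langle vY\rangle=\|\nabla\chi\|^2-\sigma\|\chi\|^2,\qquad \|\nabla X\|^2-\sigma\|X\|^2=\langle vXY\rangle. \tag{S10}
$$

The first two equalities and Eq. (S8) imply

$$
(1-\sigma)\|\nabla\chi\|^2\le\sigma\le\tfrac12\beta\,\|\nabla\chi\|.
$$

With $\sigma\le\frac14$, this gives $\|\nabla\chi\|\le2\beta/3$, and therefore $\sigma\le\beta^2/3\le\frac1{12}$. Define

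$$
\xi=\frac{6\beta}{11},\qquad\text{so that}\qquad \xi^2\le\frac{9\mu}{121}.
$$

Inserting $1-\sigma\ge\frac{11}{12}$ into Eq. (S10), we obtain

$$
\|\chi\|\le\|\nabla\chi\|\le\xi,\qquad \sigma\|w\|^2=\|\nabla\chi\|^2\le\xi^2,\qquad \|X\|\le\|\nabla X\|\le\tfrac{12}{11}\beta\xi=2\xi^2. \tag{S11}
$$

### C. Motion of the Lock Point

Differentiate Eq. (S7) with respect to $t$ or $c$, and then set $u=w$. The form is symmetric, so the derivatives of $w$ cancel:

$$
\partial_t\sigma=\frac NZ,\qquad \partial_c\sigma=-i\,\frac\beta b\,\frac PZ, \tag{S12}
$$

$$
N=\langle\ell\,(\nabla w\cdot\nabla w-\sigma w^2)\rangle,\qquad P=\langle mw^2\rangle,\qquad Z=\langle w^2\rangle.
$$

We estimate these three quantities at lock by Eq. (S11).

First, $Z=1+\langle\chi^2\rangle$. Thus ${\rm Re}\,Z\ge1-\xi^2$ and $|{\rm Im}\,Z|=2|\langle XY\rangle|\le4\xi^3$. Since $\xi^2\le9/121$,

$$
|{\rm Im}\,Z|\le\tfrac13\xi\,{\rm Re}\,Z.
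$$

Second, $P=\langle m\rangle+\langle(2m-1)\chi\rangle+\langle m\chi^2\rangle$ with $|2m-1|\le1$. Thus

$$
{\rm Re}\,P\ge\mu-3\xi^2,\qquad |{\rm Im}\,P|\le\xi+4\xi^3\le\tfrac43\xi.
$$

Third, $|\ell|\le\epsilon$ gives $|{\rm Re}\,N|\le2\epsilon\xi^2$ and

$$
|{\rm Im}\,N|=2\,\big|\langle\ell\,[\nabla X\cdot\nabla Y-\sigma(1+X)Y]\rangle\big|\le2\epsilon(2\xi^3+\xi^3)=6\epsilon\xi^3.
$$

Combining these estimates,

$$
\frac{{\rm Re}(PZ^*)}{{\rm Re}\,Z}\ge\mu-\frac{31}{9}\xi^2\ge\frac{90}{121}\mu,\qquad \frac{|{\rm Im}(NZ^*)|}{{\rm Re}\,Z}\le\frac{20}{3}\epsilon\xi^3. \tag{S13}
$$

The first inequality shows that $\partial_c\,{\rm Im}\,\sigma<0$ at every zero of ${\rm Im}\,\sigma$. The lock is therefore unique and is a simple zero. By the implicit function theorem,

$$
\Big|\frac{dc}{dt}\Big|=\frac b\beta\,\frac{|{\rm Im}(NZ^*)|}{{\rm Re}(PZ^*)}\le\frac b\beta\cdot\frac{20\epsilon}{3}\Big(\frac{6\beta}{11}\Big)^3\frac{121}{90\mu}=\frac{16}{11}\,\frac{\epsilon\beta^2b}{\mu}. \tag{S14}
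$$

Since $b_{\rm A}=c(1)-c(0)$ and $16/11<3/2$, this proves Eq. (13).

### D. Extrapolation

Fix one isotope. Let $\bar B=\int pB/\int p$, and write $c=\bar B+b\zeta$ with complex $|\zeta|\le\frac12$. Then $\|v\|_\infty\le3\beta/2$ and $\langle v\rangle=-\beta\langle m\rangle\zeta$.

Scaling $f$ by $\eta$ replaces $v$ by $\eta v$. For complex $|\eta|<1/(3\beta)$, the eigenvalue $\sigma(\eta)$ near zero is analytic and obeys $|\sigma|\le3\beta|\eta|/2$. The function

$$
F(\eta,\zeta)=\frac{\sigma(\eta)-\sigma(-\eta)}{2i\eta}
$$

is analytic, even in $\eta$ and bounded by $3\beta/2$. It equals $\langle v\rangle$ at $\eta=0$, and it equals ${\rm Im}\,\sigma/\eta$ for real arguments. The Schwarz lemma in the variable $\eta^2$ gives

$$
|F(\eta,\zeta)+\beta\langle m\rangle\zeta|\le27\beta^3|\eta|^2. \tag{S15}
$$

For $|\eta|\le R$, the right side is at most $\frac{27}{64}\mu\beta$. This is smaller than $|\beta\langle m\rangle\zeta|$ on the circle $|\zeta|=\frac12$. By Rouché's theorem, $F$ has exactly one zero inside that circle. We write it as $\zeta=G(\eta^2)$, where $G$ is analytic, $|G|<\frac12$ and $G(0)=0$.

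For real $\eta$, this zero is real by uniqueness, so it is the lock point. At $\eta=1$, Eq. (S15) gives $|c-\bar B|\le27\beta^2b/\mu$. Only one isotope has been used so far, so this also proves Eq. (8) for any positive $f$.

The polynomial $Q(u)=T_{2n}(\sqrt u)$ has the $n$ zeros $\eta_j^2$. The Lagrange weights for extrapolating from them to $u=0$ are

$$
l_j=-\frac{Q(0)}{\eta_j^2\,Q'(\eta_j^2)}=\frac{(-1)^{n-j}\tan\vartheta_j}{n},\qquad \sum_jl_j=1.
$$

By the residue theorem,

$$
G(0)-\sum_jl_jG(\eta_j^2)=\frac1{2\pi i}\oint_{|u|=R^2}\frac{Q(0)\,G(u)}{Q(u)\,u}\,du. \tag{S16}
$$

We have $|Q(0)|=1$. Since the zeros of $Q$ lie in $(0,1)$, we also have $|Q(u)|\ge Q(R^2)=T_{2n}(R)$ on the contour. Each extrapolated $B_\alpha$ is thus within $b/[2T_{2n}(R)]$ of $\bar B$. Both isotopes have the same $\bar B$, which proves Eq. (14).

A uniform change of $B$ cancels within each run. If the noise of run $j$ is $1/\eta_j$ times that of an unscaled run, the total amplification is at most

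$$
\sum_j\frac{|l_j|}{\eta_j}\le\frac1n\sum_j\frac1{\eta_j^2}=\frac1n\Big|\frac{Q'(0)}{Q(0)}\Big|=2n.
$$

## IV. Finite Modulation Frequency

This section is a perturbative calculation and is not used in Eqs. (13) and (14). Set $D=L=1$ in the cube. We work to first order in the inhomogeneity, and to first order in $\lambda$ and $\overline{k^2}$ jointly. The wall and rf corrections to the weight then add.

Take $\theta=k(t)z$, with $k$ sinusoidal at frequency $\nu_{\rm m}$, in the limit of many oscillations per quarter cycle. The rf spectrum then has equal weight at $\pm\nu_{\rm m}$. Eliminating $K_z$ from Eq. (S1) gives the eigenvalue shift

$$
s_{\rm rf}=\frac{\overline{k^2}\,\nu_{\rm m}^2}{4}\sum_\pm\int zM\,(H_0\pm i\nu_{\rm m})^{-1}zM. \tag{S17}
$$

Here $H_0=-\nabla^2$ with Neumann conditions. We take $\delta$ with zero mean, so that $M=1-iH_0^{-1}\delta$, where the inverse acts on the zero-mean part of a function.

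Define $h(z)=\sinh(qz)/[q\cosh(q/2)]$ with $q^2=i\nu_{\rm m}$. Direct substitution shows that $(H_0+i\nu_{\rm m})^{-1}z=(z-h)/(i\nu_{\rm m})$. The part of Eq. (S17) linear in $\delta$ is therefore $i\int W\delta$, with $W=\overline{k^2}\,\nu_{\rm m}H_0^{-1}(z\,{\rm Im}\,h)$. Up to a constant,

$$
W=\frac{\overline{k^2}}2\Big\{-\big[1-2\,{\rm Re}\,h(\tfrac12)\big]z^2+2z\,{\rm Re}\,h-\frac4{\nu_{\rm m}}{\rm Im}\,h'\Big\}. \tag{S18}
$$

This is checked by differentiating twice and using $h''=i\nu_{\rm m}h$ and $h'(\pm\frac12)=1$. As $\nu_{\rm m}\to\infty$, $W\to-\overline{k^2}z^2/2$, in agreement with Eq. (7).

Apply the three gradient directions in turn to the isotope with the smaller $\lambda$. The quadratic term cancels Eq. (4) when, for each direction, the cycle average satisfies

$$
\overline{k^2}\,\big[1-2\,{\rm Re}\,h(\tfrac12)\big]=4|\Delta\lambda|.
$$

What remains is a wall layer of thickness $d=\sqrt{2/\nu_{\rm m}}$. At distance $ud$ from a face, it equals $|\Delta\lambda|\,d\,e^{-u}(\cos u-\sin u)$ to leading order in $d$. Its absolute integral over the six faces is $6|\Delta\lambda|d^2I$, where

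$$
I=\int_0^\infty e^{-u}|\cos u-\sin u|\,du=\frac{\sqrt2\,e^{-\pi/4}}{1-e^{-\pi}}\approx0.674.
$$

The corresponding integral without dressing is $\pi|\Delta\lambda|/15$. The ratio is $180I/(\pi\nu_{\rm m})$, or about $39D/(\nu_{\rm m}L^2)$ in physical units.
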